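\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[top=3cm,bottom=3.5cm,left=2.3cm,right=2.3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\rW}{\mathbf{W}}
\newcommand{\rw}{\mathbf{w}}
\newcommand{\ru}{\mathbf{u}}
\newcommand{\rX}{\mathbf{X}}
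\newcommand{\sD}{\mathsf{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ctl}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ls}{Ls}

\title{Universal codebooks and the support of McKean--Vlasov equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe the support of a McKean--Vlasov equation as a limit of solutions of ordinary differential equations that do not involve its law. The noise is a fractional Brownian motion with Hurst parameter in $(1/3,1/2]$, and both the drift and the diffusion coefficient may depend on the law. One sequence of deterministic codebooks, with $n$ paths each, serves all equations. For smooth coefficients the error is $O(n^{-1/2+\eps})$, in place of the logarithmic rate given by functional quantization, and no codebooks achieve a better exponent.

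The representation of the support stated by Cass, dos Reis and Salkeld fails for every choice of finite codebooks. We prove that it becomes true once the controls are confined to balls of radius $o(\log n)$, and that this threshold is exact. The support is also the limit of the finite sets formed by the $n$ particle trajectories.
\end{abstract}

\section{Introduction}

A McKean--Vlasov equation is a stochastic differential equation whose coefficients see the law of its own solution. These equations go back to \cite{McK}, and they govern a typical member of a large population of weakly interacting particles \cite{Szn}. We consider
\begin{equation}\label{eq:MV}
dX_t=b(X_t,\mu_t)\,dt+\sigma(X_t,\mu_t)\,d\mathbf B_t,\qquad \mu_t=\cL(X_t),\qquad \mu_0=\xi .
\end{equation}
Here $X$ takes values in $\bR^d$, and $\mathbf B$ is the rough path lift of a $d'$-dimensional fractional Brownian motion. The interaction has McKean's form, $b(x,\mu)=\int b(x,y)\mu(dy)$ and $\sigma(x,\mu)=\int\sigma(x,y)\mu(dy)$.

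Rough paths were brought to this subject by Cass and Lyons \cite{CL}, who allowed interaction in the drift only; see also \cite{Bai}. Bailleul, Catellier and Delarue admitted nonlinear interaction in the diffusion coefficient. They proved well-posedness \cite{BCD1} and propagation of chaos \cite{BCD2}, at the dimension-dependent rate of empirical measures in the Wasserstein distance. For additive fractional noise, almost sure rates close to $n^{-1/2}$ appear in \cite{APS}.

A support theorem says which paths a process comes close to with positive probability. For a diffusion, Stroock and Varadhan \cite{SV} showed that one replaces the noise by a control $h$ and takes a closure. Rough path continuity reduces this to a statement about the noise \cite{LQZ}. Brownian McKean--Vlasov equations are treated in \cite{XG}. For \eqref{eq:MV} the natural skeleton is $\Phi(\mu,x,h)$, where $\Phi(\nu,x,h)$ is the lift of the solution of
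\begin{equation}\label{eq:skel}
\dot y_t=b(y_t,\nu_t)+\sigma(y_t,\nu_t)\dot h_t,\qquad y_0=x .
\end{equation}
This skeleton contains the very law that one wants to describe.

Cass, dos Reis and Salkeld \cite{CDS} proposed a way to remove it. Choose a \emph{codebook} of finitely many weighted paths, solve the system of interacting ordinary differential equations that they drive, and call its empirical flow $\mu^n$. For Brownian noise and $\sigma$ independent of the law, \cite[Theorem 5.8]{CDS} states that
\begin{equation}\label{eq:CDS}
\supp\cL(\rX)=\bigcap_{m\ge1}\overline{\bigcup_{n\ge m}\big\{\Phi(\mu^n,x,h):h\in\cH\big\}}
\end{equation}
in the $\alpha$-H\"older rough path metric, where $\cH$ is the Cameron--Martin space. Their codebooks come from functional quantization, and the rate they give is $(\log n)^{\alpha-1/2}$. Approximation on path space has since been developed for Gaussian rough paths \cite{Sal} and for It\^o processes \cite{HY}. There the rates are necessarily logarithmic.

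\subsubsection*{Our contribution}

Formula \eqref{eq:CDS} is false as stated, whatever the codebooks (Example \ref{ex:counter}). An arbitrarily small error in the drift can be amplified by a large control. We replace \eqref{eq:CDS} by the following results, which allow $\sigma$ to depend on the law and hold for every Hurst parameter $H\in(1/3,1/2]$.

Theorem \ref{thm:main} provides one sequence of codebooks, the $n$-th consisting of $n$ piecewise linear paths, which does not depend on $b$ and $\sigma$. For all smooth bounded coefficients with bounded derivatives and all $\gamma<1/2$,
\[
\rho_\alpha\big(\Phi(\mu^n,x,h),\Phi(\mu,x,h)\big)\le Ce^{C\|h\|_\cH}\,n^{-\gamma}.
\]
Consequently, if $R_n\to\infty$ and $R_n=o(\log n)$, then
\begin{equation}\label{eq:ours}
\supp\cL(\rX)=\bigcap_{m\ge1}\overline{\bigcup_{n\ge m}\big\{\Phi(\mu^n,x,h):x\in\supp\xi,\ \|h\|_\cH\le R_n\big\}} .
\end{equation}
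One can also do without controls. All $n$ particle trajectories lie within $Cn^{-\gamma}$ of the support, and these finite sets converge to it.

Theorem \ref{thm:sharp} shows that both thresholds are optimal, over all codebooks that do not depend on the equation. No such sequence achieves an exponent $\gamma>1/2$ for all smooth equations. No such sequence makes \eqref{eq:ours} true for all smooth equations unless $R_n=o(\log n)$.

The polynomial rate does not conflict with the lower bounds on path space. The skeleton sees only time marginals integrated against the coefficients, and we approximate only those. Nor does our lower bound conflict with high-order cubature on Wiener space \cite{LV,CM,KCF}. Concatenated cubature formulae have exponentially many paths in the number of time steps, and recombining them in state space makes them depend on the equation.

The result has costs. We need eight derivatives of the coefficients, which is more than \cite{CDS} assumes, and an initial law with all moments. Under the weaker hypotheses of \cite{CDS} we obtain only the correction in Remark \ref{rem:repair}. The codebooks come from a probabilistic existence argument and are not given by a formula.

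Several tools are borrowed. The comparison with independent particles is Sznitman's coupling \cite{Szn}, and its combination with averaged cross integrals comes from \cite{BCD2}. Measure-dependent terms are treated as Banach space valued drivers in \cite{CL,CN}, and time regularity of the law is exploited in \cite{Bai}. Conditioning on a shifted past, as in Lemma \ref{lem:mean}, is familiar from stochastic sewing \cite{Ger}. The lower bound uses Welch's inequality \cite{Wel}, much as it is used to bound the size of small-bias sample spaces.

Section \ref{sec:prelim} collects preliminaries and Section \ref{sec:code} constructs the codebooks. Section \ref{sec:MF} proves propagation of chaos uniformly over the coefficients. The support theorem and its optimality are in Section \ref{sec:support}. Two deterministic estimates are proved in the Appendix.

\section{Preliminaries}\label{sec:prelim}

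\subsection{Notation and spaces}

Time runs over $[0,1]$; other horizons follow by scaling. We fix
\[
\tfrac13<\alpha<\alpha'<H\le\tfrac12,\qquad \tfrac23<\beta<2\alpha,
\]
and a law $\xi$ on $\bR^d$ with all moments finite. Note that $\alpha+\beta>1$ and $2\alpha'<3\alpha$. For every $H$, we write $\cH$ for the space of absolutely continuous $h:[0,1]\to\bR^{d'}$ with $h_0=0$ and $\|h\|_\cH=\|\dot h\|_{L^2}<\infty$.

For a path, $F_{s,t}=F_t-F_s$. For a function of two times,
\[
\|F\|_{a;\tau}=\sup_{0\le s<t\le\tau}\frac{|F_{s,t}|}{(t-s)^a},
\]
which is $0$ if $\tau\le0$. We omit $\tau$ when it is the right end of the interval of definition. Splitting an increment at $t-\theta$ shows that, for a path $F$, $a<a'$ and $\theta\in(0,1]$,
\begin{equation}\label{eq:split}
\|F\|_{a;\tau}\le\theta^{a'-a}\|F\|_{a';\tau}+\|F\|_{a';\tau-\theta}.
\end{equation}

For a function $f$ on $\bR^d$ and $q\ge 0$, let $|f|_{r,q}$ be the supremum of $(1+|x|)^{-q}|\partial^\kappa f(x)|$ over $x$, over $|\kappa|\le r$ and over the components of $f$. For functions of $(x,y)$ the weight is $(1+|x|)^{-q}(1+|y|)^{-q}$. We put $|f|_r=|f|_{r,0}$.

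We write $V=(b,\sigma)$, $m=d'+1$ and $W_t=(t,B_t)$, so that \eqref{eq:MV} reads $dX=V(X,\mu_t)\,d\rW$. The letter $L\ge1$ denotes a bound on a norm of $V$. Constants $C$ never depend on $n$, and depend on $V$ only through $L$.

\subsection{Rough Paths}

We use $\alpha$-H\"older rough paths $\rw=(w,w^{(2)})$ as in \cite{FH}, with $\|\rw\|_\alpha=\|w\|_\alpha+\|w^{(2)}\|_{2\alpha}^{1/2}$ and
\[
\rho_\alpha(\rw,\tilde\rw)=|w_0-\tilde w_0|+\|w-\tilde w\|_\alpha+\|w^{(2)}-\tilde w^{(2)}\|_{2\alpha}.
\]
Supports, closures and distances are taken in the Polish space of geometric rough paths with this metric. Define the controls
\[
v_\rw(s,t)=\sup\sum_{[u,u']}\Big(|w_{u,u'}|^{1/\alpha}+|w^{(2)}_{u,u'}|^{1/(2\alpha)}\Big),\qquad \omega_\rw(s,t)=t-s+v_\rw(s,t),
\]
where the supremum is over partitions of $[s,t]$. Let $N(\rw)$ be the least number of intervals, each with $v_\rw\le1$, into which $[0,1]$ can be divided.

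A path controlled by $w$ is a triple $Y=(Y,Y',R)$ with $R_{s,t}=Y_{s,t}-Y'_sw_{s,t}$ and
\[
\ctl{Y}_\tau=\|Y\|_{\infty;\tau}+\|Y'\|_{\infty;\tau}+\|Y'\|_{\alpha;\tau}+\|R\|_{2\alpha;\tau}<\infty .
\]
Triples are subtracted componentwise, even if they refer to different $w$.

Let $z$ be another $\alpha$-H\"older path and let $w^\times$ be a cross integral, meaning that $\|w^\times\|_{2\alpha}<\infty$ and $w^\times_{s,t}=w^\times_{s,u}+w^\times_{u,t}+w_{s,u}\otimes z_{u,t}$. The germ $Y_sz_{s,t}+Y_s'w^\times_{s,t}$ has defect $-R_{s,u}z_{u,t}-Y'_{s,u}w^\times_{u,t}$, which is bilinear in $(R,Y')$ and $(z,w^\times)$. The sewing lemma \cite[Chapter 4]{FH} therefore gives the following.

\begin{lemma}\label{lem:sew}
The integral $I_{s,t}=\int_s^tY_{s,r}\,dz_r=\lim\sum(Y_{s,u}z_{u,u'}+Y'_uw^\times_{u,u'})$ exists, and
\[
|I_{s,t}-Y'_sw^\times_{s,t}|\le C\ctl Y_t\big(\|z\|_\alpha+\|w^\times\|_{2\alpha}\big)(t-s)^{3\alpha}.
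\]
Hence, for $a\in\{\alpha,\alpha'\}$,
\begin{equation}\label{eq:sew}
\|Y\|_{a;\tau}\le\ctl Y_\tau(1+\|w\|_a),\qquad \|I\|_{2a;\tau}\le C\ctl Y_\tau\big(\|z\|_a+\|w^\times\|_{2a}\big).
\end{equation}
For a second set of data, marked by hats, $\|Y-\hat Y\|_\alpha+\|I-\hat I\|_{2\alpha}$ is at most
\[
C\ctl{Y-\hat Y}\big(1+\|w\|_\alpha+\|z\|_\alpha+\|w^\times\|_{2\alpha}\big)+C\ctl{\hat Y}\big(\|w-\hat w\|_\alpha+\|z-\hat z\|_\alpha+\|w^\times-\hat w^\times\|_{2\alpha}\big).
\]
\end{lemma}

\subsection{Gaussian Theory}

Let $\zeta\sim\xi$ be independent of $B$. Let $\tilde W=(t,\tilde B)$, with $\tilde B$ a copy of $B$ independent of $(\zeta,B)$. We use three known facts. Adjoining the time component is a Young operation and does not affect them.

\begin{theorem}\label{thm:known}
\begin{enumerate}
\item \emph{(\cite{CQ}, \cite[Chapter 15]{FV}, \cite[Chapter 10]{FH}.)} The lifts of the dyadic piecewise linear interpolations of $(W,\tilde W)$ converge in $\rho_{\alpha'}$ to a rough path whose norm has all moments. There is $c>0$ such that the error at level $l$ is $O(2^{-cl})$ in every $L^r$, $r<\infty$. The block $W^\times_{s,t}=\int_s^tW_{s,u}\otimes d\tilde W_u$ is the $L^2$ limit of left-point Riemann sums.
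\item \emph{(\cite[Theorem 6.3]{CLL}.)} $\bE e^{rN(\rW)}<\infty$ for every $r$.
\item \emph{(\cite{LQZ,FP}, \cite[Section 15.8]{FV}.)} The support of $\rW$ is the closure of the set of lifts of the paths $(t,h_t)$, $h\in\cH$.
\end{enumerate}
\end{theorem}

Write $B$ in its Mandelbrot--Van Ness form \cite{MvN}. Let $\cF_t$ be generated by $\zeta$ and by the underlying two-sided Brownian motion up to time $t$. For $0\le u<s\le t$, the kernel $(t-r)^{H-1/2}-(s-r)^{H-1/2}$ is bounded by $(t-s)(s-r)^{H-3/2}$ on $r<u$. Hence
\begin{equation}\label{eq:MvN}
\|\bE[B_{s,t}\mid\cF_u]\|_{L^2}\le C(t-s)(s-u)^{H-1}.
\end{equation}
The next lemma shows that expectations are twice as regular in time as paths.

\begin{lemma}\label{lem:mean}
\begin{enumerate}
\item Let $G$ be adapted, with $G_0$ a function of $\zeta$, $\|G_t\|_{L^2}\le c$ and $\|G_{s,t}\|_{L^2}\le c(t-s)^\alpha$. Then $|\bE[G_sW_{s,t}]|\le Cc(t-s)^{2\alpha}$.
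\item Let $Y$ be adapted and controlled by $W$, with $Y_0'$ a function of $\zeta$ and $\ctl Y\in L^2$. Then $\|\bE Y\|_{2\alpha;\tau}\le C\|\ctl Y_\tau\|_{L^2}$. Moreover, almost surely,
\[
\bE\Big[\int_s^tY_{s,r}\,d\tilde W_r\,\Big|\,\tilde W\Big]=\int_s^t(\bE Y)_{s,r}\,d\tilde W_r ,
\]
where the right-hand side is a Young integral.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The time component is trivial. Let $\delta=t-s$ and $u_i=\max(0,s-2^i\delta)$, so that $G_s=G_0+G_{u_0,s}+\sum_{i\ge0}G_{u_{i+1},u_i}$. The first term is independent of $B$, and the second contributes at most $Cc\delta^{\alpha+H}$. The $i$-th term of the sum is $\cF_{u_i}$-measurable and vanishes if $u_i=0$. By \eqref{eq:MvN} it contributes at most $Cc\,\delta(2^i\delta)^{\alpha+H-1}$. Since $2\alpha<\alpha+H<1$, summation gives the claim.

2. The bound follows from part 1 and $\bE Y_{s,t}=\bE[Y'_sW_{s,t}]+\bE R_{s,t}$. By Lemma \ref{lem:sew}, the sums $\sum(Y_{s,u}\tilde W_{u,u'}+Y'_uW^\times_{u,u'})$ converge in $L^1$. Conditioning their first terms on $\tilde W$ gives Riemann sums of the Young integral.

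For the second terms, part 1 applied to $Y'_{\cdot\wedge u}$ shows that $r\mapsto\bE[Y'_uW_{u,r}]$ is $2\alpha$-H\"older on $[u,1]$, uniformly in $u$. By Theorem \ref{thm:known}(1) and Young's inequality,
\[
\bE[Y'_uW^\times_{u,u'}\mid\tilde W]=\int_u^{u'}\bE[Y'_uW_{u,r}]\,d\tilde W_r=O\big(\|\tilde W\|_\alpha(u'-u)^{3\alpha}\big).
\]
These terms disappear in the limit because $3\alpha>1$.
\end{proof}

\subsection{Measures and Approximation}

\begin{definition}
A \emph{codebook of size $n$} is a family $(p_j,x_j,h_j)_{j\le n}$, where $(p_j)$ is a probability vector, $x_j\in\supp\xi$ and $h_j\in\cH$. Its \emph{particle system} is the system of ordinary differential equations
\begin{equation}\label{eq:particles}
\dot X^j_t=b(X^j_t,\mu^n_t)+\sigma(X^j_t,\mu^n_t)\dot h_j(t),\qquad X^j_0=x_j,\qquad\mu^n_t=\sum_{i\le n}p_i\delta_{X^i_t}.
\end{equation}
\end{definition}

For sets $S_n$ in a metric space, put $\Ls S_n=\bigcap_m\overline{\bigcup_{n\ge m}S_n}$. We write $S_n\to S$ if $\Ls S_n=S$ and every point of $S$ is the limit of a sequence $y_n\in S_n$. The set of limits of such sequences is closed, so the last condition need only be checked on a dense subset of $S$.

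We need the following form of a standard net argument.

\begin{lemma}\label{lem:ULLN}
Let $\eta_0,\eta_1,\dots$ be independent, with $\eta_1,\eta_2,\dots$ identically distributed. Let $(U,\delta)$ be a metric space that can be covered by $\exp(C\eps^{-\theta})$ balls of radius $\eps$, for every $\eps\le1$. Let $F_i(u)=F(u,\eta_0,\eta_i)$ be real, with
\[
|F_i(u)|\le\Lambda_i,\qquad|F_i(u)-F_i(u')|\le\Lambda_i\,\delta(u,u'),
\]
where $\Lambda_i=\Lambda(\eta_0,\eta_i)$ has all moments. Then, for $\gamma<1/(2+\theta)$ and every $r$,
\[
\bP\Big[\sup_{u\in U}\Big|\frac1n\sum_{i=1}^nF_i(u)-\bE[F_1(u)\mid\eta_0]\Big|>n^{-\gamma}\Big]=O(n^{-r}).
\]
\end{lemma}

\begin{proof}
Put $\eps=n^{-1/(2+\theta)}$ and $a=n^s$, where $s>0$ and $\gamma+2s<1/(2+\theta)$. By Markov's inequality, outside an event of probability $O(n^{-r})$ we have $\max_{i\le n}\Lambda_i\le a$ and $\bE[\Lambda_11_{\Lambda_1>a}\mid\eta_0]\le\eps$. So we may replace $F_i$ by $F_i1_{\Lambda_i\le a}$ at the cost of an error $\eps$.

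Given $\eta_0$, Hoeffding's inequality shows that the deviation at a fixed $u$ exceeds $a^2\eps$ with probability at most $2\exp(-na^2\eps^2/2)=2\exp(-a^2\eps^{-\theta}/2)$. Take a union bound over an $\eps$-net. Leaving the net costs at most $2a\eps$, and $(1+a)^2\eps\le n^{-\gamma}$ for large $n$.
\end{proof}

\section{Approximation of fractional Brownian motion}\label{sec:code}

Let $(\zeta_j,B^j)_{j\ge1}$ be independent copies of $(\zeta,B)$, and let $\rW^j$ be the lift of $W^j=(t,B^j)$. Let $W^{ij}_{s,t}=\int_s^tW^i_{s,r}\otimes dW^j_r$, so that $W^{jj}$ is the second level of $\rW^j$.

\begin{definition}\label{def:code}
The $n$-th codebook has $p_j=1/n$ and $x_j=\zeta_j$. Its path $h_j$ is the dyadic piecewise linear interpolation of $B^j$ at level $\lceil(2/c)\log_2n\rceil$, with $c$ as in Theorem \ref{thm:known}(1). We write $w^j=(t,h_j)$, $\rw^j$ for its lift, $w^{ij}_{s,t}=\int_s^tw^i_{s,r}\otimes dw^j_r$, and
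\[
\Gamma_j=1+\|w^j\|_{\alpha'}+\Big(\frac1n\sum_{i\le n}\|w^{ij}\|_{2\alpha'}^2\Big)^{1/2}.
\]
The dependence of these objects on $n$ is not displayed.
\end{definition}

We shall eventually fix a single outcome, which makes the codebooks deterministic. Call a non-negative array $(a_j^n)_{j\le n}$ \emph{tame} if $\sup_n\frac1n\sum_j(a_j^n)^r<\infty$ for every $r$. Sums and products of tame arrays are tame, and a tame array satisfies $\max_ja^n_j=O(n^\eps)$ for every $\eps>0$.

\begin{proposition}\label{pro:code}
Almost surely, the following hold.
\begin{enumerate}
\item For all large $n$ and all $i,j\le n$, $\|w^j-W^j\|_{\alpha'}+\|w^{ij}-W^{ij}\|_{2\alpha'}\le1/n$.
\item The arrays $|\zeta_j|$, $\|\rW^j\|_{\alpha'}$, $e^{N(\rW^j)}$ and $\Gamma_j$ are tame, and $\max_{i,j\le n}\|W^{ij}\|_{2\alpha'}=O(n^\eps)$ for every $\eps>0$.
\item The points $(\zeta_j,\rW^j)$ form a dense subset of $\supp\xi\times\supp\cL(\rW)$.
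\end{enumerate}
\end{proposition}

\begin{proof}
For each pair $(i,j)$ the error in part 1 is $O(n^{-2})$ in every $L^r$. Markov's inequality and the Borel--Cantelli lemma give part 1. The first three arrays are tame by Theorem \ref{thm:known} and the strong law of large numbers. The strong law for $U$-statistics shows that $n^{-2}\sum_{i,j\le n}\|W^{ij}\|_{2\alpha'}^r$ is bounded for every $r$. This bounds the maximum and, with part 1 and Jensen's inequality, shows that $\Gamma_j$ is tame. Part 3 holds for any independent sample in a separable metric space.
\end{proof}

\section{Mean Field Rough Differential Equations}\label{sec:MF}

\subsection{Controls and the Accumulated Variation}

Once a flow of measures is fixed, we are left with time-dependent vector fields. Let $E=C_b^4(\bR^d;\bR^d)$, with norm $|\cdot|_4$. A superscript $(q)$ on a norm means that $|\cdot|_{4,q}$ is used in place of $|\cdot|_4$.

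\begin{definition}
A \emph{driver} is a triple $\sD=(\rw,A,K)$. Here $\rw$ is a rough path over $\bR^m$, $A$ is a path in $E^m$, and $K_{s,t}\in E$ satisfies
\begin{equation}\label{eq:chenK}
K_{s,t}=K_{s,u}+K_{u,t}+A_{s,u}w_{u,t}.
\end{equation}
We require $\|\sD\|=\|w\|_\alpha+\|w^{(2)}\|_{2\alpha}+\|A\|_\infty+\|A\|_\alpha+\|K\|_{2\alpha}<\infty$. A \emph{solution} is a path $X$ with
\begin{equation}\label{eq:davie}
X_{s,t}=A_s(X_s)w_{s,t}+K_{s,t}(X_s)+(DA_s\,A_s)(X_s)w^{(2)}_{s,t}+O\big((t-s)^{3\alpha}\big).
\end{equation}
The driver is \emph{$M$-dominated} by a rough path $\ru$ if $\|A\|_\infty\le M$ and
\[
|w_{s,t}|+|A_{s,t}|\le M\omega_\ru(s,t)^\alpha,\qquad|w^{(2)}_{s,t}|+|K_{s,t}|\le M\omega_\ru(s,t)^{2\alpha}.
\]
\end{definition}

If $A$ is $\beta$-H\"older, or if $A$ is $\alpha$-H\"older and $\dot w\in L^2$, we put
\[
K(A,w)_{s,t}=\int_s^tA_{s,r}\,dw_r,\qquad\sD(A,\rw)=(\rw,A,K(A,w)).
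\]
If $\dot w\in L^2$ and $\rw$ is the canonical lift, then the solution of $\dot X=A_t(X)\dot w$ satisfies \eqref{eq:davie}. Young's inequality gives
\begin{equation}\label{eq:young}
|K(A,w)_{s,t}|\le C\|A\|_{\beta;t}(t-s)^\beta\,v_\rw(s,t)^\alpha,\qquad\|K(A,w)\|_{2\alpha;\tau}\le C\|A\|_{\beta;\tau}\|w\|_\alpha,
\end{equation}
and the same holds for the weighted norms. So $\sD(A,\rw)$ is dominated by $\rw$, with a constant depending only on $\|A\|_\infty+\|A\|_\beta$.

A solution is controlled by $w$ with $X'=A(X)$, and so it has a lift $\rX$. For $f\in C_b^3$ we regard $f(X)$ as a controlled path with derivative $Df(X)A(X)$. The next two statements are proved in Appendix \ref{app}.

\begin{lemma}\label{lem:local}
On an interval of length at most $2$, a driver has exactly one solution from each starting point. If $\|\sD\|,\|\tilde\sD\|\le M$ and $|f|_3\le1$, then the solutions started at $x,\tilde x$ satisfy $\ctl{f(X)}+\|\rX\|_\alpha\le C_M$ and
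\[
\ctl{f(X)-f(\tilde X)}+\rho_\alpha(\rX,\tilde\rX)\le C_M\big(|x-\tilde x|+\|\sD-\tilde\sD\|\big).
\]
\end{lemma}

\begin{proposition}\label{pro:global}
Let $M\ge1$ and $q\ge0$. There is $C=C(M,q)$ with the following property. Let $\sD,\tilde\sD$ be drivers on $[0,\tau]$, $\tau\le1$, both $M$-dominated by $\ru$. Let $X,\tilde X$ be their solutions from $x$, and put
\[
\Lambda=C(1+|x|)^q(1+\|\ru\|_\alpha)^Ce^{CN(\ru)}.
\]
Then, for $|f|_3\le1$,
\[
\ctl{f(X)}_\tau\le\Lambda|f|_{3,q},\qquad\ctl{f(X)-f(\tilde X)}_\tau+\rho_\alpha(\rX,\tilde\rX)\le\Lambda\|\sD-\tilde\sD\|^{(q)}.
\]
\end{proposition}

By Theorem \ref{thm:known}, $\Lambda$ has all moments when $(x,\ru)=(\zeta,\rW)$. By Proposition \ref{pro:code}, it is tame when $(x,\ru)=(\zeta_j,\rW^j)$.

\subsection{Existence, Uniqueness and Dependence on the Coefficients}

\begin{definition}
A \emph{solution of \eqref{eq:MV}} is a process $X$ with $X_0=\zeta$ such that $A_t=V(\cdot,\cL(X_t))$ is $\beta$-H\"older in $E^m$, and $X$ is almost surely the solution for the driver $\sD(A,\rW)$.
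\end{definition}

For $H=1/2$ this is the Stratonovich equation. For $\sigma$ independent of the law it is the equation of \cite{CL}. Well-posedness is known in greater generality \cite{BCD1}. We prove it again because we need the time regularity of $A$ and its dependence on $V$.

\begin{theorem}\label{thm:exist}
If $|V|_7\le L$, then \eqref{eq:MV} has a unique solution, and its coefficient path $A^V$ satisfies $\|A^V\|_\infty+\|A^V\|_\beta\le C$. If also $|\tilde V|_7\le L$, then for every $q\ge0$,
\begin{equation}\label{eq:LipV}
\|A^V-A^{\tilde V}\|^{(q)}_\infty+\|A^V-A^{\tilde V}\|^{(q)}_\beta\le C_q|V-\tilde V|_{7,q}.
\end{equation}
\end{theorem}

\begin{proof}
For $\ell\in(0,1]$, let $\cK_V$ be the set of paths $A$ in $E^m$ with
\[
A_0=V(\cdot,\xi),\qquad\|A\|_\infty\le L,\qquad|A_{s,t}|\le2L\big((t-s)/\ell\big)^\beta .
\]
Put $\Psi_V(A)_t=V(\cdot,\cL(X_t))$, where $X$ is the solution for $\sD(A,\rW)$ started at $\zeta$. The $E^m$-norm of an increment of $\Psi_V(A)$ is the supremum of $|\bE f(X)_{s,t}|$ over the components $f$ of the functions
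\begin{equation}\label{eq:tests}
\partial_x^\kappa V(x,\cdot),\qquad x\in\bR^d,\quad|\kappa|\le4 .
\end{equation}
All of these satisfy $|f|_3\le L$.

\emph{Invariance.} Let $A\in\cK_V$ and $Y=f(X)$. Rescale a time interval of length $\ell$ to $[0,1]$. The rescaled $A$ has $\beta$-H\"older norm at most $2L$. The rescaled noise $\hat\rW$ satisfies $\|\hat\rW\|_\alpha\le\ell^\alpha\|\rW\|_\alpha$ and $N(\hat\rW)\le N(\rW)$.

Apply Proposition \ref{pro:global}, with $q=0$, to this driver and to the driver with the same vector fields and zero noise. The latter has a constant solution, with zero remainder. By \eqref{eq:young}, the two drivers are at distance at most $C\ell^\alpha(1+\|\rW\|_\alpha)^2$. So there is a random variable $\Lambda$, with all moments and not depending on $\ell$, such that for $t-s\le\ell$,
\[
|R_{s,t}|\le\Lambda\ell^\alpha\big((t-s)/\ell\big)^{2\alpha},\qquad|Y'_{s,t}|\le\Lambda\big((t-s)/\ell\big)^\alpha .
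\]
Since $|Y'|\le CL^2$, the second bound extends to all $s,t$. Lemma \ref{lem:mean}(1), with $c=C\ell^{-\alpha}$, now gives
\[
|\bE Y_{s,t}|\le C\ell^\alpha\big((t-s)/\ell\big)^{2\alpha}\qquad\text{for }t-s\le\ell .
\]
For $t-s>\ell$ we have $|\bE Y_{s,t}|\le2L$. Thus $\Psi_V$ maps $\cK_V$ into itself whenever $\ell\le\ell_0(L)$.

\emph{Contraction.} Let $A\in\cK_V$, $\tilde A\in\cK_{\tilde V}$ and $F=\Psi_V(A)-\Psi_{\tilde V}(\tilde A)$. We have $|A_0-\tilde A_0|_{4,q}\le C|V-\tilde V|_{7,q}$. Multiply the functions \eqref{eq:tests} by $(1+|x|)^{-q}$ and write
\[
f(X)-\tilde f(\tilde X)=\big(f(X)-f(\tilde X)\big)+(f-\tilde f)(\tilde X).
\]
Proposition \ref{pro:global}, \eqref{eq:young} and Lemma \ref{lem:mean}(2) give, for every $\tau$,
\[
\|F\|^{(q)}_{2\alpha;\tau}\le C\big(|V-\tilde V|_{7,q}+\|A-\tilde A\|^{(q)}_{\beta;\tau}\big).
\]
Put $\|F\|_*=\sup_\tau e^{-\lambda\tau}\|F\|^{(q)}_{\beta;\tau}$. By \eqref{eq:split},
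\[
\|F\|_*\le2C|V-\tilde V|_{7,q}+C\big(\theta^{2\alpha-\beta}+e^{-\lambda\theta}\big)\|A-\tilde A\|_* .
\]
Choose $\theta$ and then $\lambda$ so that the factor in front of $\|A-\tilde A\|_*$ is at most $1/2$.

For $q=0$ and $V=\tilde V$, this shows that $\Psi_V$ is a contraction of the complete space $\cK_V$. The coefficient path of any solution lies in $\cK_V$ for small $\ell$, so the solution is unique. Applying the inequality to the two fixed points, with $\ell=\ell_0(L)$, gives \eqref{eq:LipV}.
\end{proof}

\subsection{Propagation of Chaos, Uniformly in the Coefficients}

We use the codebooks of Definition \ref{def:code}. For an integer $k\ge8$, put
\begin{equation}\label{eq:gammak}
\gamma_k=\frac{k-7}{2(k-7)+4d},
\end{equation}
which increases to $1/2$ as $k\to\infty$. Write $A=A^V$. Let $X^{V,j}$ and $\bar X^j$ be the solutions started at $\zeta_j$ for the drivers $\sD(A,\rW^j)$ and $\sD(A,\rw^j)$ respectively. By \eqref{eq:young} and Proposition \ref{pro:code}(1), for large $n$ both drivers are dominated by $\rW^j$, with a constant depending only on $L$.

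We first estimate the error made by these non-interacting particles. Put
\[
\bar A^n_t=\frac1n\sum_{i\le n}V(\cdot,\bar X^i_t),\qquad\eps_n(V)=|\bar A^n_0-A_0|+\|\bar A^n-A\|_\alpha+\max_{j\le n}\|K(\bar A^n-A,w^j)\|_{2\alpha}.
\]

\begin{proposition}\label{pro:consist}
Almost surely, for all $k\ge8$, $L\ge1$ and $\gamma<\gamma_k$, we have $\sup_{|V|_k\le L}\eps_n(V)=O(n^{-\gamma})$.
\end{proposition}

\begin{proof}
It suffices to treat countably many $(k,L,\gamma)$, so we fix one triple.

\emph{Step 1: the index set.} Let $U$ consist of all $(V,f,s,t)$ with $|V|_k\le L$, $f$ real, $|f|_{k-4}\le L$ and $0\le s\le t\le1$. With $q=k-7$, equip $U$ with the metric
\[
|V-\tilde V|_{7,q}+|f-\tilde f|_{3,q}+\big(|s-\tilde s|+|t-\tilde t|\big)^{\alpha(\alpha'-\alpha)/2}.
\]
Outside a cube of side $2\eps^{-1/q}$ the weights are at most $\eps$. On a cube of side $\varrho\ge1$ in $\bR^D$, a ball of $C^r$ has $\eps$-entropy $O(\varrho^D\eps^{-D/r})$ in the uniform norm \cite[Theorem 2.7.1]{VW}. Apply this with $r=k-7$ to each derivative that enters the metric. It follows that $U$ satisfies the covering hypothesis of Lemma \ref{lem:ULLN} with $\theta=4d/(k-7)$. Note that $1/(2+\theta)=\gamma_k$.

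\emph{Step 2: the random functions.} Let $Y^i=f(X^{V,i})$ and $I^{ij}_{s,t}=\int_s^tY^i_{s,r}\,dW^j_r$. Consider
\begin{equation}\label{eq:three}
Y_0^i,\qquad\frac{Y^i_{s,t}}{(t-s)^\alpha},\qquad\frac{I^{ij}_{s,t}}{(t-s)^{2\alpha}},
\end{equation}
where the quotients are $0$ if $s=t$. Below, $\Lambda$ denotes a function of $(\zeta_i,B^i,B^j)$ with all moments. By Proposition \ref{pro:global}, \eqref{eq:young}, \eqref{eq:LipV} and \eqref{eq:sew}, the quantities \eqref{eq:three} are bounded by $\Lambda$ and are $\Lambda$-Lipschitz in $(V,f)$.

For the dependence on $(s,t)$, let $G$ be one of the two numerators, and let $a\in\{\alpha,2\alpha\}$ be the exponent in its denominator. By \eqref{eq:sew}, $|G_{s,t}|\le\Lambda(t-s)^{a+\alpha'-\alpha}$. Moving the endpoints by a total of $r\le1$ changes $G$ by at most $\Lambda r^\alpha$. For $G=I^{ij}$ this follows from $I^{ij}_{s,t}=I^{ij}_{s,u}+I^{ij}_{u,t}+Y^i_{s,u}W^j_{u,t}$.

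If one of the two intervals has length at most $r^{\alpha/2}$, then both quotients are at most $2\Lambda r^{\alpha(\alpha'-\alpha)/2}$. Otherwise they differ by at most $\Lambda r^{\alpha/2}+\Lambda r^{1-\alpha}$. So the functions \eqref{eq:three} are Lipschitz on $U$, with a constant that has all moments.

\emph{Step 3: the law of large numbers.} Apply Lemma \ref{lem:ULLN} to the first two functions. Apply it also, for each $j\le n$, to the coordinates of the third, with $\eta_0=B^j$ and the $n-1$ indices $i\ne j$. The conditional mean is identified by Lemma \ref{lem:mean}(2), first on a countable dense subset of $U$ and then everywhere by continuity.

Restoring the index $i=j$ costs $O(n^{-1+\eps})$, by Proposition \ref{pro:code}(2). Let $\bar Y_t=\int f\,d\cL(X_t)$. A union bound over $j$ and the Borel--Cantelli lemma show that almost surely, uniformly in $(V,f)$,
\[
\Big|\frac1n\sum_iY^i_0-\bar Y_0\Big|+\Big\|\frac1n\sum_iY^i-\bar Y\Big\|_\alpha+\max_{j\le n}\Big\|\frac1n\sum_iI^{ij}-K(\bar Y,W^j)\Big\|_{2\alpha}=O(n^{-\gamma}).
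\]

\emph{Step 4: passing to the codebook.} By Propositions \ref{pro:code} and \ref{pro:global} and by \eqref{eq:young}, $\max_i\ctl{f(\bar X^i)-Y^i}=O(n^{-1+\eps})$. Now replace $(Y^i,W^j,W^{ij})$ by $(f(\bar X^i),w^j,w^{ij})$ in the last display. By Lemma \ref{lem:sew}, \eqref{eq:young} and Proposition \ref{pro:code}, this changes it by $O(n^{-1+\eps})$, uniformly in $(V,f)$. Finally, take the supremum over the functions \eqref{eq:tests}, all of which satisfy $|f|_{k-4}\le L$.
\end{proof}

From now on we fix one outcome for which Propositions \ref{pro:code} and \ref{pro:consist} hold. The rest of the argument is deterministic, and constants may depend on this outcome. Let $X^j$ solve the particle system \eqref{eq:particles}, and put $A^n_t=V(\cdot,\mu^n_t)$. Then $X^j$ is the solution for the driver $\sD(A^n,\rw^j)$.

\begin{theorem}\label{thm:chaos}
Let $k\ge8$ and $0<\gamma<\gamma_k$. For all large $n$, uniformly over $|V|_k\le L$,
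\[
\|A^n-A\|_\infty+\max_{j\le n}\rho_\alpha(\rX^j,\bar\rX^j)\le Cn^{-\gamma}.
\]
\end{theorem}

\begin{proof}
Write $\eps_n=\eps_n(V)$ and $\Delta=A^n-\bar A^n$. The path $\Delta$ is Lipschitz in $E^m$, and $\Delta_0=0$. For $a\in\{\alpha,\alpha'\}$ put
\[
u_a(\tau)=\|\Delta\|_{a;\tau}+\max_{j\le n}\Gamma_j^{-1}\|K(\Delta,w^j)\|_{2a;\tau}.
\]
These functions are finite, continuous and non-decreasing, and they vanish for $\tau\le0$. Let $\tau^*$ be the largest $\tau\le1$ with $u_\alpha(\tau)\le n^{-\gamma/2}$.

Let $\tau\le\tau^*$. On $[0,\tau]$ we have
\begin{equation}\label{eq:dist}
\|\sD(A^n,\rw^j)-\sD(A,\rw^j)\|\le2\Gamma_j\big(\eps_n+u_\alpha(\tau)\big).
\end{equation}
Since $\Gamma_j$ is tame, the right-hand side is at most $1$ for large $n$. So both drivers are dominated by $\rW^j$, with a constant depending only on $L$.

Take $f$ from \eqref{eq:tests}. The path $U^i=f(X^i)-f(\bar X^i)$ is controlled by $w^i$. Proposition \ref{pro:global} gives
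\[
\ctl{U^i}_\tau\le\Lambda_i\Gamma_i\big(\eps_n+u_\alpha(\tau)\big),
\]
where $\Lambda_i$ is tame and depends on neither $V$ nor $f$. The corresponding component of $\partial_x^\kappa\Delta(x)$ is $\frac1n\sum_iU^i$. By \eqref{eq:sew} with $a=\alpha'$ and the Cauchy--Schwarz inequality,
\begin{align*}
\Big\|\frac1n\sum_iU^i\Big\|_{\alpha';\tau}&\le\frac1n\sum_i\Gamma_i\ctl{U^i}_\tau,\\
\Big\|K\Big(\frac1n\sum_iU^i,w^j\Big)\Big\|_{2\alpha';\tau}&\le\frac Cn\sum_i\ctl{U^i}_\tau\big(\|w^j\|_{\alpha'}+\|w^{ij}\|_{2\alpha'}\big)\le C\Gamma_j\Big(\frac1n\sum_i\ctl{U^i}_\tau^2\Big)^{1/2}.
\end{align*}
Taking the supremum over $f$ and using tameness, we obtain
\begin{equation}\label{eq:gain}
u_{\alpha'}(\tau)\le C_1\big(\eps_n+u_\alpha(\tau)\big).
\end{equation}

The gain of regularity in \eqref{eq:gain} closes the estimate. Use \eqref{eq:split} for $\Delta$, and \eqref{eq:chenK} with $u=t-\theta$ for $K(\Delta,w^j)$. Since $\|w^j\|_{\alpha'}\le\Gamma_j$, this gives
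\[
u_\alpha(\tau)\le\theta^{\alpha'-\alpha}u_{\alpha'}(\tau)+2u_{\alpha'}(\tau-\theta).
\]
Choose $\theta$ with $C_1\theta^{\alpha'-\alpha}\le1/2$. Then $u_{\alpha'}(\tau)\le2C_1\eps_n+4C_1u_{\alpha'}(\tau-\theta)$. After $\lceil1/\theta\rceil$ iterations,
\[
u_\alpha(\tau^*)\le u_{\alpha'}(\tau^*)\le C\eps_n .
\]
By Proposition \ref{pro:consist}, this is less than $n^{-\gamma/2}$ for large $n$. Continuity of $u_\alpha$ forces $\tau^*=1$.

Hence $\|A^n-A\|_\infty\le C\eps_n$. By \eqref{eq:dist} and Proposition \ref{pro:global}, $\rho_\alpha(\rX^j,\bar\rX^j)\le C\Lambda_j\Gamma_j\eps_n$. The factor $\Lambda_j\Gamma_j=O(n^\eps)$ is absorbed by using Proposition \ref{pro:consist} with an exponent in $(\gamma,\gamma_k)$.
\end{proof}

\section{Support Theorem}\label{sec:support}

Given a sequence of codebooks and $R\in[0,\infty]$, define
\begin{align*}
S(R)&=\big\{\Phi(\mu,x,h):x\in\supp\xi,\ h\in\cH,\ \|h\|_\cH\le R\big\},\\
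S_n(R)&=\big\{\Phi(\mu^n,x,h):x\in\supp\xi,\ h\in\cH,\ \|h\|_\cH\le R\big\},\\
P_n&=\{\rX^1,\dots,\rX^n\}\subset S_n(\infty),
\end{align*}
where $\rX^j$ is the lift of the $j$-th particle in \eqref{eq:particles}. The sets $S_n(R)$ and $P_n$ are found by solving ordinary differential equations, with no reference to $\mu$. We proceed as follows.
\begin{itemize}
\item Section \ref{sub:skel} shows how much a control can amplify an error in the law.
\item Section \ref{sub:supp} proves the support theorem.
\item Section \ref{sub:opt} shows that its rate and its bound on the controls are optimal.
\end{itemize}

\subsection{The Skeleton Process}\label{sub:skel}

By Lemma \ref{lem:local} and \eqref{eq:young}, the lifted solution for the driver $\sD(A^V,\rw)$ is a continuous function of $\rw$ and of the starting point. The support of an image measure under a continuous map is the closure of the image of the support. So Theorem \ref{thm:known}(3) gives the classical description
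\begin{equation}\label{eq:true}
\supp\cL(\rX)=\overline{S(\infty)} .
\end{equation}

\begin{proposition}\label{pro:cutoff}
Let $\nu,\tilde\nu$ be flows of measures such that $V(\cdot,\nu_t)$ and $V(\cdot,\tilde\nu_t)$ are measurable in $t$, bounded by $L$, $L$-Lipschitz in space and uniformly within $\eps$ of each other. Then
\[
\rho_\alpha\big(\Phi(\nu,x,h),\Phi(\tilde\nu,x,h)\big)\le C\eps\,e^{C\|h\|_\cH}.
\]
\end{proposition}

\begin{proof}
Let $y,\tilde y$ be the two solutions of \eqref{eq:skel}, and put $R=1+\|h\|_\cH$. We have
\[
|\dot y-\dot{\tilde y}|\le C(\eps+|y-\tilde y|)(1+|\dot h|).
\]
Gronwall's lemma gives $\|y-\tilde y\|_\infty\le C\eps e^{CR}$, and then $\|\dot y-\dot{\tilde y}\|_{L^2}\le C\eps e^{CR}$. Also $\|\dot y\|_{L^2}+\|\dot{\tilde y}\|_{L^2}\le CR$. By the Cauchy--Schwarz inequality, the distance between the lifts is at most $C\|\dot y-\dot{\tilde y}\|_{L^2}(1+\|\dot y\|_{L^2}+\|\dot{\tilde y}\|_{L^2})$.
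\end{proof}

The dependence on $h$ in this bound cannot be removed.

\begin{example}[Failure of \eqref{eq:CDS}]\label{ex:counter}
Let $H=1/2$, $d=3$, $d'=2$ and $\xi=\delta_0$. Take $\psi\in C_b^\infty$ with $\psi(t)=e^{-t/2}$ on $[0,1]$. Writing the state as $(T,Y,Z)$, consider
\[
dT=dt,\qquad dY=dB^1,\qquad dZ=\big(\bE\cos Y_t-\psi(T_t)\big)\,dt+\sin(Z)\circ dB^2 .
\]
The coefficients lie in $C_b^\infty$, and only the drift depends on the law. Since $\bE\cos B^1_t=e^{-t/2}$, we have $Z\equiv0$.

Take any sequence of codebooks. Every $h\in\cH$ satisfies $|h_t|^2=o(t)$ as $t\downarrow0$. So, for each $n$, the approximate drift of $Z$ is
\[
D_n(t)=\sum_jp_j\cos h^1_j(t)-e^{-t/2}=\frac t2+o(t).
\]
Choose $\tau_n\in(0,1/n]$ such that $0<D_n(t)\le t$ on $(0,\tau_n]$, and let $z_n=\int_0^{\tau_n}D_n\,dt\in(0,\tau_n]$. Define a control $h\in\cH$ by $h^1=0$, $h^2=0$ on $[0,\tau_n]$, and
\[
\dot h^2_t=\frac{1-D_n(t)}{\sin(z_n+t-\tau_n)}\qquad\text{for }t>\tau_n .
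\]
The third coordinate of $\Phi(\mu^n,0,h)$ then equals $z_n+t-\tau_n$ on $[\tau_n,1]$. These skeletons converge to $t\mapsto(t,0,t)$ in $W^{1,2}$, and hence in $\rho_\alpha$. The limit belongs to the right-hand side of \eqref{eq:CDS} and is not in the support.
\end{example}

\begin{remark}\label{rem:repair}
The proof in \cite{CDS} passes to the limit in the measure along a sequence of controls that need not be bounded. Continuity in the measure is only locally uniform in the control, and this is where the argument fails. Proposition \ref{pro:cutoff} needs only Lipschitz coefficients. It shows that \eqref{eq:ours} holds whenever \eqref{eq:true} holds, the coefficients are approximated uniformly to within $\eps_n\to0$, and $R_n\to\infty$ with $R_n=o(\log(1/\eps_n))$. With the rate stated in \cite[Proposition 5.4]{CDS}, this allows $R_n=o(\log\log n)$.
\end{remark}

\subsection{The Support of the McKean--Vlasov Equation}\label{sub:supp}

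\begin{theorem}\label{thm:main}
Let $1/3<\alpha<H\le1/2$, and let $\xi$ have all moments. There is a sequence of codebooks, depending only on $H,\alpha,d'$ and $\xi$, whose $n$-th member has size $n$, equal weights, and piecewise linear paths with polynomially many nodes, such that the following holds.

Let $k\ge8$, $L\ge1$ and $0<\gamma<\gamma_k$, with $\gamma_k$ as in \eqref{eq:gammak}. There is a constant $C$ such that, for every $V=(b,\sigma)$ with $|V|_k\le L$ and every $n$:
\begin{enumerate}
\item $\sup_{t,x}|V(x,\mu^n_t)-V(x,\mu_t)|\le Cn^{-\gamma}$.
\item For every $R<\infty$, the Hausdorff distance between $S_n(R)$ and $S(R)$ is at most $Ce^{CR}n^{-\gamma}$. If $R_n\to\infty$ and $R_n=o(\log n)$, then
\[
S_n(R_n)\to\supp\cL(\rX).
\]
\item $\max_{j\le n}\dist\big(\rX^j,\supp\cL(\rX)\big)\le Cn^{-\gamma}$, and
\[
P_n\to\supp\cL(\rX).
\]
\end{enumerate}
For $V\in C_b^\infty$, these statements hold with every $\gamma<1/2$.
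\end{theorem}

\begin{proof}
Take the codebooks of Definition \ref{def:code} at the outcome fixed before Theorem \ref{thm:chaos}. That theorem gives part 1. Finitely many small $n$ are absorbed in $C$, here and below, using Proposition \ref{pro:cutoff} with $\eps=CL$.

Part 1 and Proposition \ref{pro:cutoff} give
\[
\rho_\alpha\big(\Phi(\mu^n,x,h),\Phi(\mu,x,h)\big)\le Ce^{C\|h\|_\cH}n^{-\gamma},
\]
which is the bound in part 2. If $R_n=o(\log n)$, then $e^{CR_n}n^{-\gamma}\to0$. Since $S(R_n)\subset\supp\cL(\rX)$, we get $\Ls S_n(R_n)\subset\supp\cL(\rX)$. Conversely, each $\Phi(\mu,x,h)$ is the limit of $\Phi(\mu^n,x,h)$, which lies in $S_n(R_n)$ for large $n$. By \eqref{eq:true}, such points are dense in the support.

For part 3, the path $\bar\rX^j=\Phi(\mu,x_j,h_j)$ lies in the support, by \eqref{eq:true}. So Theorem \ref{thm:chaos} gives the bound, and hence $\Ls P_n\subset\supp\cL(\rX)$. For fixed $j$ we have $\rw^j\to\rW^j$ as $n\to\infty$. Therefore $\bar\rX^j$, and with it $\rX^j$, converges to $\rX^{V,j}$. By Proposition \ref{pro:code}(3) and continuity of the solution map, the paths $\rX^{V,j}$, $j\ge1$, are dense in the support.

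The last assertion follows from $\gamma_k\to1/2$.
\end{proof}

\subsection{Optimality}\label{sub:opt}

\begin{theorem}\label{thm:sharp}
Let $d\ge3$ and $\xi=\delta_0$. Take any sequence of codebooks, the $n$-th of size $n$.
\begin{enumerate}
\item There is $V\in C_b^\infty$, with $\sigma$ independent of the law, such that for every $\gamma>1/2$ there are infinitely many $n$ for which every point of $S_n(\infty)$ is at distance more than $n^{-\gamma}$ from $\supp\cL(\rX)$.
\item If $R_n\in[0,\infty]$ and $\limsup R_n/\log n>0$, there is $V\in C_b^\infty$, with $\sigma$ independent of the law, such that $\Ls S_n(R_n)\not\subset\supp\cL(\rX)$.
\end{enumerate}
\end{theorem}

Thus, for $d\ge3$, $\xi=\delta_0$, the codebooks of Theorem \ref{thm:main} and $R_n\to\infty$, formula \eqref{eq:ours} holds for all smooth equations \emph{if and only if} $R_n=o(\log n)$.

The proof uses only three coordinates of the state and the first coordinate of the noise, so we take $d=3$ and $d'=1$. Let $\mathcal X_1$ be the closure of $C_c^\infty((0,\frac14))$ in $C_b^\infty(\bR)$. Let $\mathcal X_2$ be the space of $g\in C_b^\infty(\bR^2)$ with $g(t,\cdot)=0$ for $t\notin(0,\frac14)$. Both are Fr\'echet spaces. For $(\phi,g)\in\mathcal X_1\times\mathcal X_2$, the quadrature error of the $n$-th codebook is
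\[
e_n(\phi,g)=\int_0^{1/4}\Big[\sum_jp_j\,g\Big(t,\int_0^t\phi\,dh_j\Big)-\bE\,g\Big(t,\int_0^t\phi\,dB\Big)\Big]dt .
\]
It is continuous in $(\phi,g)$ and linear in $g$.

\begin{lemma}\label{lem:baire}
For every infinite $\cN\subset\bN$ there is $(\phi,g)$ such that, for every $\gamma>1/2$, we have $|e_n(\phi,g)|>n^{-\gamma}$ for infinitely many $n\in\cN$.
\end{lemma}

\begin{proof}
Fix $\gamma>1/2$ and $n_0$. By Baire's theorem, it suffices to show that the closed set
\[
\big\{(\phi,g):|e_n(\phi,g)|\le n^{-\gamma}\text{ for all }n\in\cN,\ n\ge n_0\big\}
\]
has empty interior. Suppose that it contains all $(\phi,g)$ with $|\phi-\phi_0|_r\le\delta$ and $|g-g_0|_r\le\delta$. By the definition of $\mathcal X_1$, we may assume that $\phi_0$ vanishes on $[0,2a]$ for some $a\in(0,\frac18)$.

For smooth $\varphi$ supported in $[0,1]$, the spectral representation of $B$ gives
\begin{equation}\label{eq:var}
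\operatorname{Var}\int\varphi\,dB=c_H\int_\bR|\hat\varphi(z)|^2|z|^{1-2H}dz\ge c_H(2\pi-2)\|\varphi\|_{L^2}^2 .
\end{equation}
The inequality follows by discarding $|z|\le1$ and using $H\le1/2$, $|\hat\varphi|\le\|\varphi\|_{L^2}$ and Plancherel's identity.

Fix $\psi\in C_c^\infty((0,a))$ with $c_H(2\pi-2)\|\psi\|_{L^2}^2\ge2$. Let $n\in\cN$ be large, and put $J=\lceil\log_2(2n)\rceil$. For $Q\subset\{0,\dots,J-1\}$, define
\[
\psi_Q(t)=J\sum_{l\in Q}\psi(Jt-la),\qquad v_Q=\Big(\sqrt{p_j}\,e^{\mathrm i\int\psi_Q\,dh_j}\Big)_{j\le n}\in\mathbb C^n .
\]
The $v_Q$ are $2^J\ge2n$ unit vectors. Their Gram matrix $G$ has rank at most $n$, so $(\operatorname{tr}G)^2\le n\operatorname{tr}G^2$. Hence some off-diagonal entry satisfies $|G_{QQ'}|^2\ge1/n-2^{-J}\ge1/(2n)$. This is Welch's bound.

Put $\varphi=\psi_Q-\psi_{Q'}$. The bumps have disjoint supports, so $\|\varphi\|_{L^2}^2\ge J\|\psi\|^2_{L^2}$ and $|\varphi|_r\le CJ^{r+1}$. By \eqref{eq:var}, $0\le\bE e^{\mathrm i\int\varphi\,dB}\le e^{-J}\le1/n$. Therefore
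\[
z=\sum_jp_je^{\mathrm i\int\varphi\,dh_j}-\bE e^{\mathrm i\int\varphi\,dB}\qquad\text{satisfies}\qquad|z|\ge(2n)^{-1/2}-n^{-1}.
\]

Fix $\kappa_1\in C_c^\infty((a,2a))$ with integral $1$. With $\Omega=J^{r+2}$, put
\[
\phi=\phi_0+\varphi/\Omega,\qquad g_1(t,y)=\Omega^{-r-1}\kappa_1(t)\cos(\Omega y-\arg z).
\]
For large $n$ we have $|\phi-\phi_0|_r\le\delta$ and $|g_1|_r\le\delta$. For $t\in[a,2a]$ we have $\Omega\int_0^t\phi\,dh_j=\int\varphi\,dh_j$, and likewise for $B$. Thus
\[
\Omega^{-r-1}|z|=e_n(\phi,g_1)=e_n(\phi,g_0+g_1)-e_n(\phi,g_0)\le2n^{-\gamma}.
\]
Since $\Omega$ is at most a power of $\log n$ and $\gamma>1/2$, this is impossible for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
For part 1, let $\cN=\bN$ and $\lambda=1$. For part 2, choose $c>0$ such that $\cN=\{n\ge3:R_n\ge c\log n\}$ is infinite, and let $\lambda=4/c$. Take $(\phi,g)$ from Lemma \ref{lem:baire}, and put
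\[
e_n=e_n(\phi,g),\qquad\bar g=\int_0^{1/4}\bE\,g\Big(t,\int_0^t\phi\,dB\Big)dt .
\]
Choose $\kappa\in C_c^\infty((0,\frac14))$ with integral $1$. Choose $\chi\in C_b^\infty$ equal to $0$ on $[0,\frac14]$ and to $1$ on $[\frac12,1]$. Choose $\varsigma\in C_b^\infty$ with $\varsigma(z)=z$ for $|z|\le\|g\|_\infty+2$. Define
\[
b(x,y)=\big(1,\ 0,\ g(x^1,y^2)-\bar g\,\kappa(x^1)\big),\qquad\sigma(x)=\big(0,\ \phi(x^1),\ \lambda\chi(x^1)\varsigma(x^3)\big).
\]

The first two coordinates of the solution are $t$ and $\int_0^t\phi\,dB$. Those of the $j$-th particle are $t$ and $\int_0^t\phi\,dh_j$. So the third coordinate of every true skeleton vanishes at time $\frac14$, and it stays at zero afterwards because $\varsigma(0)=0$. By \eqref{eq:true}, every path in the support has third coordinate zero on $[\frac14,1]$. On the other hand, every element of $S_n(\infty)$ has third coordinate $e_n$ at time $\frac14$. Its distance from the support is therefore at least $|e_n|$, which proves part 1.

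For part 2, restrict to the infinitely many $n\in\cN$ with $|e_n|>1/n$. Put $a_n=\max(|e_n|,1/\log n)$, and define $h\in\cH$ by
\[
\lambda\dot h_t=
\begin{cases}
0,&0\le t<\frac12,\\
4\log(a_n/|e_n|),&\frac12\le t<\frac34,\\
(a_n+t-\frac34)^{-1},&\frac34\le t\le1.
\end{cases}
\]
Then $|\dot h|\le4\lambda^{-1}\log n\le R_n$, so $\Phi(\mu^n,0,h)\in S_n(R_n)$. The first two coordinates of this skeleton are $t$ and $0$. Let $Z$ be the third.

On $[0,\frac12]$, $|\dot Z|$ is bounded uniformly in $n$, and $Z_{1/2}=e_n$. On $[\frac12,\frac34]$, $|Z|$ grows exponentially from $|e_n|$ to $a_n$, and $|\dot Z|\le4a_n\log(a_n/|e_n|)\le4$. On $[\frac34,1]$, $|Z_t|=a_n+t-\frac34$. Since $|e_n|\le\|g\|_\infty$, the values of $Z$ on $[\frac12,1]$ stay in the region where $\varsigma(z)=z$.

These skeletons are thus uniformly Lipschitz, so their lifts are relatively compact for $\rho_\alpha$. Any limit point lies in $\Ls S_n(R_n)$ and has $|Z_1|\ge\frac14$. It is therefore not in the support.
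\end{proof}

\appendix
\section{Estimates for Time-Dependent Rough Equations}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:local}]
By \eqref{eq:chenK}, $Z_{s,t}=A_sw_{s,t}+K_{s,t}$ is the increment of an $E$-valued path. This path is controlled by $w$, with derivative $A$ and remainder $K$. So it has a lift $\mathbf Z$, with second level in the projective tensor product and
\[
Z^{(2)}_{s,t}=(A_s\otimes A_s)w^{(2)}_{s,t}+O\big((t-s)^{3\alpha}\big).
\]
The map $\sD\mapsto\mathbf Z$ is bounded and Lipschitz on bounded sets \cite[Chapter 4 and Section 7.1]{FH}.

The evaluation map $\mathrm{ev}:\bR^d\to L(E,\bR^d)$, $\mathrm{ev}(x)F=F(x)$, is of class $C_b^3$ because $E=C_b^4$. The expansion \eqref{eq:davie} is Davie's formulation of the equation $dX=\mathrm{ev}(X)\,d\mathbf Z$.

We now use the basic theorem on rough differential equations with Banach space valued drivers and $C_b^3$ coefficients \cite[Chapter 8, in particular Theorem 8.5]{FH}. It gives a unique solution. It also shows that, for $\mathbf Z$ in a bounded set, the path $X$ and the remainder $X_{s,t}-Z_{s,t}(X_s)$ are bounded in $\|\cdot\|_\alpha$ and $\|\cdot\|_{2\alpha}$ respectively, and are Lipschitz functions of $(x,\mathbf Z)$ in these norms.

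Adding $K_{s,t}(X_s)$ to this remainder gives $X_{s,t}-A_s(X_s)w_{s,t}$. So the same bounds hold for $X$ as a path controlled by $w$, with derivative $A(X)$. Composition with $f\in C_b^3$ and formation of the iterated integral are bounded and Lipschitz on bounded sets of controlled paths \cite[Chapters 4 and 7]{FH}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:global}]
First let $q=0$. Write $\omega=\omega_\ru$, $N=N(\ru)$, $\eta=\|\sD-\tilde\sD\|$, $Y=f(X)$ and $\tilde Y=f(\tilde X)$.

Suppose $\omega(s,t)\le2$, and change time on $[s,t]$ by the continuous, strictly increasing map $r\mapsto\omega(s,r)$. For $r\le r'$ we have
\[
r'-r\le\omega(r,r')\le\omega(s,r')-\omega(s,r).
\]
So the new drivers live on an interval of length $\omega(s,t)$, have norms at most $CM$, and are within $\eta$ of each other. The time-changed solutions still satisfy \eqref{eq:davie}.

Put $\eta_s=\eta+|X_s-\tilde X_s|$. Lemma \ref{lem:local} gives
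\begin{equation}\label{eq:short}
\begin{aligned}
|X_{s,t}-\tilde X_{s,t}|+|Y'_{s,t}-\tilde Y'_{s,t}|&\le C\eta_s\,\omega(s,t)^\alpha,\\
|R_{s,t}-\tilde R_{s,t}|+|X^{(2)}_{s,t}-\tilde X^{(2)}_{s,t}|&\le C\eta_s\,\omega(s,t)^{2\alpha}.
\end{aligned}
\end{equation}
The same bounds hold for each solution separately, with $\eta_s$ replaced by $1$. The interval $[0,\tau]$ splits into at most $N$ intervals with $\omega\le2$. Iterating along them gives
\begin{equation}\label{eq:sup}
\|X-x\|_\infty+\|\tilde X-x\|_\infty\le CN,\qquad\sup_s\eta_s\le e^{CN}\eta .
\end{equation}
Consequently $\|Y-\tilde Y\|_\infty+\|Y'-\tilde Y'\|_\infty\le Ce^{CN}\eta$.

Let $\ell=(1+\|\ru\|_\alpha^{1/\alpha})^{-1}$, so that $\omega(s,t)\le(t-s)/\ell$. For $t-s\le\ell$, \eqref{eq:short} and \eqref{eq:sup} give the required H\"older bounds. For $t-s>\ell$, use the uniform bounds, the identity $R_{s,t}=Y_{s,t}-Y'_sw_{s,t}$, and Chen's relation for $X^{(2)}$ over at most $\lceil1/\ell\rceil$ short intervals. This costs only a power of $1/\ell$, and proves the case $q=0$.

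For $q>0$, let $\varrho=1+|x|+CN$, so that both solutions stay in the ball of radius $\varrho$. Fix a smooth function $\chi$ equal to $1$ on the ball of radius $2$ and to $0$ outside the ball of radius $3$. Multiply $A,K,\tilde A,\tilde K$ and $f$ by $\chi(\cdot/\varrho)$.

By \eqref{eq:davie}, this changes neither the solutions nor the controlled paths $Y,\tilde Y$. The new drivers are $CM$-dominated by $\ru$, and $|\chi(\cdot/\varrho)f|_3\le C$. Moreover $|\chi(\cdot/\varrho)F|_r\le C\varrho^q|F|_{r,q}$ for $r\le4$. The case $q=0$ now gives the result, because $\varrho^q\le(1+|x|)^qe^{CN}$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{APS} C.~Amorino, A.~Puel and R.~Shevchenko, \emph{Parameter estimation for discretely observed rough fractional interacting particle systems}, arXiv:2611.24287.

\bibitem{Bai} I.~Bailleul, \emph{Flows driven by rough paths}, Rev. Mat. Iberoam. 31 (2015).

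\bibitem{BCD1} I.~Bailleul, R.~Catellier and F.~Delarue, \emph{Solving mean field rough differential equations}, Electron. J. Probab. 25 (2020).

\bibitem{BCD2} I.~Bailleul, R.~Catellier and F.~Delarue, \emph{Propagation of chaos for mean field rough differential equations}, Ann. Probab. 49 (2021).

\bibitem{CDS} T.~Cass, G.~dos Reis and W.~Salkeld, \emph{Rough functional quantization and the support of McKean-Vlasov equations}, arXiv:1911.01992. Theorem numbers refer to the version of November 2019.

\bibitem{CLL} T.~Cass, C.~Litterer and T.~Lyons, \emph{Integrability and tail estimates for Gaussian rough differential equations}, Ann. Probab. 41 (2013).

\bibitem{CL} T.~Cass and T.~Lyons, \emph{Evolving communities with individual preferences}, Proc. Lond. Math. Soc. 110 (2015).

\bibitem{CN} M.~Coghi and T.~Nilssen, \emph{Rough nonlocal diffusions}, Stochastic Process. Appl. 141 (2021).

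\bibitem{CQ} L.~Coutin and Z.~Qian, \emph{Stochastic analysis, rough path analysis and fractional Brownian motions}, Probab. Theory Related Fields 122 (2002).

\bibitem{CM} D.~Crisan and E.~McMurray, \emph{Cubature on Wiener space for McKean--Vlasov SDEs with smooth scalar interaction}, Ann. Appl. Probab. 29 (2019).

\bibitem{FP} D.~Feyel and A.~de La Pradelle, \emph{Curvilinear integrals along enriched paths}, Electron. J. Probab. 11 (2006).

\bibitem{FH} P.~Friz and M.~Hairer, \emph{A Course on Rough Paths}, 2nd ed., Springer, 2020.

\bibitem{FV} P.~Friz and N.~Victoir, \emph{Multidimensional Stochastic Processes as Rough Paths}, Cambridge University Press, 2010.

\bibitem{Ger} M.~Gerencs\'er, \emph{Regularisation by regular noise}, Stoch. Partial Differ. Equ. Anal. Comput. 11 (2023).

\bibitem{HY} X.~He and F.~Yuan, \emph{Sharp functional quantization and empirical Wasserstein rates for It\^o processes}, arXiv:2608.07879.

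\bibitem{KCF} P.~Koepernik, T.~Coxon and J.~Foster, \emph{ARCANE: Scalable high-degree cubature formulae for simulating SDEs without Monte Carlo error}, arXiv:2602.17151.

\bibitem{LQZ} M.~Ledoux, Z.~Qian and T.~Zhang, \emph{Large deviations and support theorem for diffusion processes via rough paths}, Stochastic Process. Appl. 102 (2002).

\bibitem{LV} T.~Lyons and N.~Victoir, \emph{Cubature on Wiener space}, Proc. R. Soc. Lond. A 460 (2004).

\bibitem{MvN} B.~Mandelbrot and J.~Van Ness, \emph{Fractional Brownian motions, fractional noises and applications}, SIAM Rev. 10 (1968).

\bibitem{McK} H.~P.~McKean, \emph{A class of Markov processes associated with nonlinear parabolic equations}, Proc. Nat. Acad. Sci. U.S.A. 56 (1966).

\bibitem{Sal} W.~Salkeld, \emph{Small ball probabilities, metric entropy and Gaussian rough paths}, arXiv:2002.06447.

\bibitem{SV} D.~Stroock and S.~R.~S.~Varadhan, \emph{On the support of diffusion processes with applications to the strong maximum principle}, Proc. Sixth Berkeley Symp., Vol. III, 1972.

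\bibitem{Szn} A.-S.~Sznitman, \emph{Topics in propagation of chaos}, Lecture Notes in Math. 1464, Springer, 1991.

\bibitem{VW} A.~van der Vaart and J.~Wellner, \emph{Weak Convergence and Empirical Processes}, Springer, 1996.

\bibitem{Wel} L.~Welch, \emph{Lower bounds on the maximum cross correlation of signals}, IEEE Trans. Inform. Theory 20 (1974).

\bibitem{XG} J.~Xu and J.~Gong, \emph{Wong--Zakai approximations and support theorems for stochastic McKean--Vlasov equations}, Forum Math. 34 (2022).

\end{thebibliography}
\end{document}
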